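# Exact internal modes of flat-top solitons in Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete Bogoliubov spectrum of a one-dimensional soliton with attractive two-body and repulsive three-body interactions is determined exactly, for every number of atoms. Small solitons have no internal modes. As the number of atoms grows, modes leave the continuum one at a time, and the ratio of each frequency to the modulus of the chemical potential decreases strictly. The $n$-th frequency is the unique root of an explicit equation built from gamma functions and one convergent series. For broad solitons this equation reduces to a closed formula with an exponentially small error. The super-Gaussian variational frequency exceeds the exact one by a factor tending to $2\sqrt3/\pi$.

## 1. Introduction

Bright solitons form in a Bose–Einstein condensate (BEC) when the attraction between atoms balances dispersion. In a dense condensate, three-body repulsion limits the density, and the soliton develops a flat top. The profile of this state has long been known exactly [1]. Its internal modes, which determine the response to a modulated scattering length, are much less well understood.

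Baizakov et al. [2] studied the oscillations by a variational approximation (VA) with a super-Gaussian trial function. The VA gives one breathing frequency for every soliton, without an error estimate. Pelinovsky, Kivshar and Afanasjev [3] analyzed the bifurcation of internal modes from the cubic soliton. Following them, Martel [4] described the present model as having no internal mode, and proved asymptotic stability on an explicit part of the soliton family. Rialland [5] excluded internal modes for small solitons of a wider class of equations.

On the other hand, broad self-bound states are expected to support standing sound waves. These were computed numerically for one-dimensional quantum droplets [6]. They were recently described for two-dimensional cubic–quintic solitons in a sharp-edge approximation [7]. We know of no exact frequency equation, and no rigorous count of the modes, for the cubic–quintic soliton at finite norm.

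In this work we obtain both. The main step is a substitution that turns the Bogoliubov equations into a three-term recurrence. A positivity property of the transformed equation controls the number of modes, and the solution of the recurrence gives their frequencies.

Section 2 introduces the model and the substitution. The modes are counted in Section 3 (Result 1), and the frequency equation is derived in Section 4 (Result 2). Section 5 summarizes the findings.

## 2. The model and main equations

We consider the dimensionless Gross–Pitaevskii equation of Ref. [2] in free space,

$$i\psi_t+\tfrac12\psi_{xx}+\alpha|\psi|^2\psi-\beta|\psi|^4\psi=0,\qquad\int|\psi|^2dx=1 .\tag{1}$$

Here $\alpha>0$ is proportional to the number of atoms $N$, and $\beta>0$ to $N^2$. The soliton [1] is $\psi=\phi e^{-i\mu t}$ with

$$\phi^2=\frac{3\alpha\tanh\eta}{4\beta}\,U(s),\qquad U=\frac{\sinh\eta}{\cosh\eta+\cosh s},\qquad\eta=\sqrt{\frac{2\beta}{3}},\tag{2}$$

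where $s=x/d$, $d=\eta/(\alpha\tanh\eta)$ and $\mu=-1/(8d^2)$. The parameter $\eta$ is proportional to $N$. The frequency parameter of Ref. [4] is $\omega=\frac3{16}\tanh^2\eta$, and the theorem proved there covers $\omega\le1/8$.

Put $\psi=e^{-i\mu t}(\phi+u\cos\Omega t-iv\sin\Omega t)$ and $\Omega=4|\mu|\Lambda$. With $D=d/ds$ and $c=\coth\eta$, linearization gives

$$L_+u=\Lambda v,\qquad L_-v=\Lambda u,\tag{3}$$

$$L_+=-D^2+\tfrac14-3cU+\tfrac{15}4U^2,\qquad L_-=-D^2+\tfrac14-cU+\tfrac34U^2 .$$

An internal mode is a square-integrable solution with $\Lambda\ne0$. The continuum starts at $\Lambda=1/4$, that is, at $\Omega=|\mu|$.

We use the identities of Chang et al. [8] in the form given by Martel (Lemma 2 of Ref. [4] and its proof). For $S=U^{1/2}DU^{-1/2}$,

$$L_-=S^*S,\qquad SS^*=M_+,\qquad SL_+S^*=S^*M_-S,$$

$$M_+=-D^2+\tfrac14(1-U^2),\qquad M_-=-D^2+\tfrac14(1+3U^2).$$

Hence the maps $f=S^2v$ and $u=(S^*)^2g$ connect Eq. (3) with

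$$M_-f=\Lambda g,\qquad M_+g=\Lambda f.\tag{4}$$

Both maps are injective on internal modes. Indeed, the kernel of $S^2$ is spanned by $U^{1/2}$ and $sU^{1/2}$, which $L_+L_-$ annihilates, and $S^*$ has no kernel in $L^2$. Equations (3) and (4) therefore have the same nonzero eigenvalues, with the same multiplicities and parities.

Since $U<1$, both $M_\pm$ are positive. The numbers $\Lambda^{-2}$ are the eigenvalues of the bounded positive operator

$$T=M_+^{-1/2}M_-^{-1}M_+^{-1/2},$$

which is analytic in $\eta$ and has essential spectrum $[0,16]$. Thus $\Lambda$ is real, and we take $\Lambda>0$.

Now let $\gamma=1/(2\cosh\eta)$ and $w=1+2\gamma\cosh s$. Then $U=\tanh\eta/w$, $w''=w-1$ and $w'^2=w^2-2w+\tanh^2\eta$. These relations give

$$M_+=-w^{-1/2}DwDw^{-1/2},\qquad M_-=w^{1/2}\left(-Dw^{-1}D+w^{-2}\right)w^{1/2},$$

and

$$w^{1/2}M_+M_-w^{-1/2}=D^2\mathcal P,\qquad\mathcal P=D^2+1-2w^{-1}(w'D+1).\tag{5}$$

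The mutually inverse substitutions $f=w^{-1/2}G''$ and $G=\Lambda^{-2}\mathcal Pw^{1/2}f$ turn Eq. (4) into $\mathcal PG''=\Lambda^2G$. After multiplication by $w$ this reads

$$\mathcal LG\equiv A(D)G+\gamma\left[e^sB(D)+e^{-s}B(-D)\right]G=0,\tag{6}$$

$$A(r)=r^2(r^2-1)-\Lambda^2,\qquad B(r)=r^2(r-1)^2-\Lambda^2 .\tag{7}$$

Note that $B(-r)=B(r+1)$. The roots of $A$ are $\pm ik$ and $\pm\kappa$, and those of $B$ are $\frac12\pm p$ and $\frac12\pm q$, where

$$k^2(1+k^2)=\Lambda^2,\quad\kappa=\sqrt{1+k^2},\quad p=\sqrt{\tfrac14-\Lambda},\quad q=\sqrt{\tfrac14+\Lambda}.\tag{8}$$

For $0<\Lambda\le1/4$ we have $p+q<1$ and $1<\kappa<\frac12+q<\frac54$.

At $s=+\infty$, Eq. (6) has a regular singular point in the variable $e^{-s}$. For $\Lambda<1/4$ no two roots of $B$ differ by an integer. The function $f$ then decays exactly when $G$ is a convergent series in $e^{(1/2-p-m)s}$ and $e^{(1/2-q-m)s}$, $m\ge0$. Equivalently, $G=O(e^{s/2})$.

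## 3. Existence and number of internal modes

### 3.1. Narrow and broad solitons

We begin with a positivity argument, in the spirit of those used for pure power nonlinearities [9]. For every $\Lambda>0$, Eq. (4) has a solution with $f\sim-g\sim e^{-qs}$ at $+\infty$. For $\tilde g=-g$,

$$f''=\tfrac14(1+3U^2)f+\Lambda\tilde g,\qquad\tilde g''=\tfrac14(1-U^2)\tilde g+\Lambda f .$$

All coefficients are positive. Integrating towards the left, $f$ and $\tilde g$ remain positive, convex and decreasing, so they are unbounded at $-\infty$.

For $\Lambda\ge1/4$ this is, up to a factor, the only solution that decays at $+\infty$. There are therefore no embedded eigenvalues. For $\Lambda<1/4$ it belongs to the two-dimensional space of solutions decaying at $+\infty$. Every internal mode is therefore simple, and is even or odd.

Next consider the form

$$Q=\int\left[4f'^2+4g'^2+(f-g)^2+U^2(3f^2-g^2)\right]ds=4\langle f,M_-f\rangle+4\langle g,M_+g\rangle-2\langle f,g\rangle .\tag{9}$$

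It is nonnegative exactly when $\|T\|\le16$, that is, when there is no internal mode. The matrix of the terms without derivatives has determinant $U^2(2-3U^2)$, and $\max U=\tanh(\eta/2)$. Hence there are no modes for $\cosh\eta\le5$, which means $\omega\le9/50$.

In the other direction, take $f=1-U/2$ and $g=1+5U/6$. A cutoff on a large scale changes $Q$ arbitrarily little. Let $I_j=\int_0^\infty U^jds$. From $U'^2=U^2-2cU^3+U^4$ we obtain

$$I_1=\eta,\quad I_2=c\eta-1,\quad2I_3=3cI_2-I_1,\quad3I_4=5cI_3-2I_2,$$

and $Q=10I_2-\frac73(c+4)I_3$. At $\eta=9/2$ this equals $-\frac14(c-1)(63c^2+301c+44)<0$. That soliton has an internal mode.

Let $\Lambda_n^{-2}$ be the $n$-th largest min–max value of $T$. The function $\Lambda_n(\eta)\le1/4$ is continuous, and it is the $n$-th eigenvalue whenever it is less than $1/4$.

To find its behavior for large $\eta$, put $s=\eta\xi$. The potential in $\eta^2M_+=-\partial_\xi^2+\eta^2(1-U^2)/4$ is positive. It tends to zero locally uniformly for $|\xi|<1$ and exceeds $3\eta^2/16$ for $|\xi|\ge1$. A sequence on which these forms stay bounded is thus precompact in $L^2$, with limit points in $H_0^1(-1,1)$. On test functions in $(-1,1)$ the forms converge to the Dirichlet form. Hence $(\eta^2M_+)^{-1}$ converges in norm to the compact inverse of the Dirichlet operator $-\partial_\xi^2$ on $(-1,1)$, extended by zero.

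Meanwhile $M_-^{-1}$ converges strongly to multiplication by $1$ for $|\xi|<1$ and by $4$ for $|\xi|>1$. So $\eta^{-2}T$ converges in norm to the same Dirichlet inverse, and

$$\eta\Lambda_n(\eta)\to n\pi/2\qquad(\eta\to\infty).\tag{10}$$

Restriction to even and odd functions shows that the $n$-th mode has parity $(-1)^{n-1}$ for large $\eta$.

### 3.2. Dependence on the number of atoms

A simple isolated eigenvalue and its eigenfunction are analytic in $\eta$. Let a dot denote $d/d\eta$. Since $f$ and $\dot f$ belong to all Sobolev spaces, $G$, $\dot G$ and their derivatives are $O(e^{|s|/2})$.

Define $H=B(D)B(-D)G$. The identity $e^sB(-D)=B(D)e^s$ and its mirror image imply

$$\mathcal L^*B(D)B(-D)=B(D)B(-D)\mathcal L,$$

so that $\mathcal L^*H=0$. The operator $B(D)B(-D)$ removes the terms $m=0,1$ from the series for $G$. Hence $H$ and its derivatives are $O(e^{-(3/2+p)|s|})$.

We may therefore differentiate Eq. (6) in $\eta$, multiply by $H$ and integrate by parts. Since $H$ and $G$ have the same parity, the result is

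$$\dot\gamma\,\langle H,e^sB(D)G\rangle=\Lambda\dot\Lambda\,\langle H,wG\rangle .\tag{11}$$

The function $Z=e^{s/2}B(D)G$ is $O(e^{-p|s|})$ at both ends. It is not identically zero, because no nonzero combination of $e^{(1/2-p)s}$ and $e^{(1/2-q)s}$ is even or odd. Using $B(\frac12-D)=(D^2-\frac14)^2-\Lambda^2$, we find

$$\langle H,e^sB(D)G\rangle=\int\left[Z''^2+\tfrac12Z'^2+\left(\tfrac1{16}-\Lambda^2\right)Z^2\right]ds>0 .\tag{12}$$

As $\dot\gamma\ne0$, Eq. (11) shows that $\dot\Lambda$ never vanishes.

Consider a maximal interval of $\eta$ on which $\Lambda_n<1/4$. Its left end $\eta_n$ satisfies $\cosh\eta_n\ge5$ and $\Lambda_n(\eta_n)=1/4$. So $\Lambda_n$ decreases on the interval and cannot return to $1/4$. The interval is thus $(\eta_n,\infty)$, and it exists by Eq. (10). The parity is constant along it.

Finally, suppose that $\eta_n=\eta_{n+1}$. As $\eta\downarrow\eta_n$, the Frobenius solutions decaying at $+\infty$ converge to a basis of the solutions bounded at $+\infty$ for $\Lambda=1/4$. This two-dimensional space would contain an even and an odd solution, so all its elements would be bounded on the line. But it contains the unbounded solution of Section 3.1. We have proved the following.

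**Result 1.** *There are thresholds $\eta_1<\eta_2<\dots$, with $\operatorname{arccosh}5\le\eta_1<9/2$, such that the $n$-th internal mode exists if and only if $\eta>\eta_n$. It is simple and has parity $(-1)^{n-1}$. The ratio $\Omega_n/|\mu|=4\Lambda_n$ decreases strictly from $1$ to $0$ as $\eta$ goes from $\eta_n$ to infinity. Equation (3) has no nonzero eigenvalues other than the $\pm\Lambda_n$.*

## 4. Exact quantization rule

We now solve Eq. (6) by bilateral series. The general technique goes back to Hill's determinant. It is familiar from the quantum Toda chain [10] and from black-hole perturbation theory [11].

By Result 1 it is enough to consider

$$0<\Lambda\le\tfrac14,\qquad\cosh\eta\ge5 .$$

In this domain $\varepsilon\equiv e^{-2\eta}<0.0103$. We write $\Gamma(a\pm b)$ for $\Gamma(a+b)\Gamma(a-b)$.

### 4.1. Solution of the recurrence

A series $\sum_n(-1)^nY(z+n)e^{(z+n)s}$ solves Eq. (6) if

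$$A(r)Y(r)=\gamma\left[B(r-1)Y(r-1)+B(-r-1)Y(r+1)\right].\tag{13}$$

If $Y(r)$ solves this recurrence, so does $Y(-r)$. Define

$$b(r)=\frac{B(r)B(r+2)}{A(r)A(r+1)},\qquad V(r)=1-b(r)=\frac{2y^2(y-2)+\Lambda^2(10y+4)}{y^3(y-2)-2\Lambda^2y(y+1)+\Lambda^4},\tag{14}$$

where $y=r(r+1)$. Let $R$ be the series obtained by iterating

$$R(r)=1+\sum_{m\ge1}(\varepsilon+\dots+\varepsilon^m)\,V(r+m)\,R(r+m+1).\tag{15}$$

Since $V=O(r^{-2})$, the iteration converges absolutely to a meromorphic function, and

$$|R(r)-1|\le\exp\Big(\frac{\varepsilon}{1-\varepsilon}\sum_{m\ge1}|V(r+m)|\Big)-1 .\tag{16}$$

In particular, $R\to1$ as $|r|\to\infty$ in any right half-plane. Taking differences in Eq. (15) gives

$$R(r-1)=(1+\varepsilon)R(r)-\varepsilon b(r)R(r+1).\tag{17}$$

Because $\gamma e^\eta=1/(1+\varepsilon)$, a solution of Eq. (13) is

$$Y(r)=\Gamma(r-\tfrac12\pm p)\,\Gamma(r-\tfrac12\pm q)\,F(r),\qquad F(r)=\frac{e^{-\eta r}R(r)}{\Gamma(r+1\pm ik)\,\Gamma(r+1\pm\kappa)} .\tag{18}$$

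The function $F$ is holomorphic for $\operatorname{Re}r>1$ and obeys

$$\gamma F(r-1)=A(r)F(r)-\gamma B(r)B(r+2)F(r+1),$$

so it is entire. Stirling's formula gives $Y=O(|r|^{-6}e^{-\eta\operatorname{Re}r})$ for large $|r|$ in any right half-plane.

We also need to know where $R\ne0$. Three elementary bounds suffice:

- For $\operatorname{Re}r\ge3/4$ we have $|r(r+1)^2(r+2)|>6$ and $|(r+2)/r|\le11/3$. Hence $|B(r+2)/A(r+1)|<3.8$.
- In the same way, $|B(r)/A(r)|<1.05$ for $\operatorname{Re}r\ge3/2$.
- On $[3/4,1]$ and on the line $r=1+i\xi$ we have $|B|\le|r^2(r-1)^2|+\Lambda^2\le|A|$. On the line, the last step follows from
$$|A|^2-(\xi^4+\xi^2+\Lambda^2)^2=4\xi^6+(8-4\Lambda^2)\xi^4+(4+8\Lambda^2)\xi^2 .$$

So $|b|<4$ on $[3/4,1]$, on $\operatorname{Re}r=1$ and for $\operatorname{Re}r\ge3/2$. By Eq. (17), the ratio $\rho(r)=R(r-1)/R(r)$ satisfies

$$\rho(r)=1+\varepsilon-\varepsilon b(r)/\rho(r+1).$$

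Backward induction from $\rho(+\infty)=1$ gives $|\rho-1|<1/10$ on these sets. Consequently $R\ne0$ on $[-1/4,0]$, on $\operatorname{Re}r=0$ and for $\operatorname{Re}r\ge1/2$. At the real points of these sets, $R>0$.

### 4.2. Floquet exponents

Since $b(-r-1)=b(r)$, Eq. (17) shows that

$$h(r)=R(r)R(-r-1)-\varepsilon b(r)R(r+1)R(-r)\tag{19}$$

is even and has period one. It tends to $1-\varepsilon$ as $|\operatorname{Im}r|\to\infty$. Put

$$\Delta(r)=(\cos2\pi r-\cosh2\pi k)(\cos2\pi r-\cos2\pi\kappa)\,\frac{h(r)}{1-\varepsilon}.$$

The reflection formula for the gamma function gives

$$F(r)F(-r-1)-B(r)B(r+2)F(r+1)F(-r)=\frac{\sinh\eta}{2\pi^4}\,\Delta(r).\tag{20}$$

Hence $\Delta$ is entire. By its symmetry and growth, it is a monic quadratic polynomial in $\cos2\pi r$.

Two values locate its roots. First, $b(0)=1-4/\Lambda^2<0$, so

$$h(0)=R(0)\left[(1+\varepsilon)R(0)-2\varepsilon b(0)R(1)\right]>0 .$$

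Second, Eq. (14) gives $b(\frac12\pm q)=0$ and $b(q-\frac12)=4$. Equations (17) and (19) then yield

$$h(q-\tfrac12)=(1-\varepsilon)^2R(\tfrac12+q)R(\tfrac12-q)>0 .$$

Thus $\Delta(0)<0<\Delta(\frac12+q)$, and therefore

$$\Delta(r)=(\cos2\pi r-\cosh2\pi K)(\cos2\pi r-\cos2\pi\nu),\qquad K>0,\quad1<\nu<\tfrac12+q .$$

The numbers $K$ and $\nu$ are continuous in $(\Lambda,\eta)$. Setting $r=0$ and $r=1/2$ gives

$$\begin{aligned}\sinh^2\pi K\,\sin^2\pi\nu&=\sinh^2\pi k\,\sin^2\pi\kappa\;h(0)/(1-\varepsilon),\\ \cosh^2\pi K\,\cos^2\pi\nu&=\cosh^2\pi k\,\cos^2\pi\kappa\;h(\tfrac12)/(1-\varepsilon).\end{aligned}\tag{21}$$

These equations determine them explicitly. If $P_1$ and $P_2$ denote the right-hand sides, then $\sinh^2\pi K$ and $-\sin^2\pi\nu$ are the roots of $\lambda^2-(P_1+P_2-1)\lambda-P_1=0$.

### 4.3. The frequency equation

Let $z$ be one of $\pm iK,\pm\nu$. Since $0<\nu-1<q-\frac12<\frac12-p$, the lattice $z+\mathbb Z$ avoids the poles of $Y(r)$ and $Y(-r)$.

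Up to gamma factors, Eq. (20) is the Casorati determinant of these two solutions. So the nonzero sequences $Y(z+n)$ and $Y(-z-n)$ are proportional. Section 4.1 gives $Y(iK)\neq0$ and $Y(\nu)\ne0$, hence $Y(z)\ne0$ for all four values of $z$.

It follows that

$$G_z(s)=\sum_{n\in\mathbb Z}(-1)^nY(z+n)e^{(z+n)s}$$

converges for $|\operatorname{Re}s|<\eta$ and solves Eq. (6). The four solutions are independent, because they have different multipliers under $s\to s+2\pi i$. They satisfy $G_z(-s)=[Y(z)/Y(-z)]\,G_{-z}(s)$. The solutions of parity $\sigma=\pm1$ are therefore spanned by

$$Y(-z)G_z+\sigma Y(z)G_{-z},\qquad z=iK,\ \nu .\tag{22}$$

To continue these solutions beyond the edge of the soliton, we write

$$G_z(s)=\sum_{\operatorname{Re}(z+n)<3/2}(-1)^nY(z+n)e^{(z+n)s}-\frac1{2\pi i}\int_{3/2-i\infty}^{3/2+i\infty}\frac{\pi Y(r)e^{rs}}{\sin\pi(r-z)}\,dr .$$

For $|s|<\eta$ this follows by closing the contour to the right. Both terms are analytic for all real $s>-\eta$, so the formula holds there.

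Let $\Lambda<1/4$, and move the contour to $\operatorname{Re}r=1/2$. The residues at $r=z+n$ cancel the corresponding terms of the sum. The only other poles crossed are $\frac12+p$ and $\frac12+q$. Thus

$$G_z(s)=\frac{C_p\,e^{(1/2+p)s}}{\cos\pi(z-p)}+\frac{C_q\,e^{(1/2+q)s}}{\cos\pi(z-q)}+O(e^{s/2}),\qquad s\to+\infty .\tag{23}$$

The constants $C_p$ and $C_q$ are $-\pi$ times the residues of $Y$ at those poles. They do not depend on $z$. They are nonzero because $F(\frac12+p)$ and $F(\frac12+q)$ are nonzero.

An internal mode is a combination of the two functions (22) in which both growing terms cancel. This is a $2\times2$ determinant condition. To simplify it, introduce $\chi(r)=Y(r)\cos\pi(r-p)\cos\pi(r-q)$, that is,

$$\chi(r)=\frac{\pi^2e^{-\eta r}R(r)\,\Gamma(r-\frac12+p)\,\Gamma(r-\frac12+q)}{\Gamma(\frac32+p-r)\,\Gamma(\frac32+q-r)\,\Gamma(r+1\pm ik)\,\Gamma(r+1\pm\kappa)} .\tag{24}$$

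After the nonzero cosine denominators are cleared, the entries of the determinant are

$$\chi(-z)\cos\pi(z-\tau)+\sigma\chi(z)\cos\pi(z+\tau),\qquad\tau=p,q,\quad z=iK,\nu .$$

By the addition formulas, the determinant equals $\pm\sin\pi(q-p)\,\chi(-\nu)\,(E_\sigma+\sigma\bar E_\sigma)$, where

$$E_\sigma=-\chi(-iK)\left[\sin\pi(\nu-iK)-\sigma\,\frac{\chi(\nu)}{\chi(-\nu)}\,\sin\pi(\nu+iK)\right].\tag{25}$$

The ratio $\chi(\nu)/\chi(-\nu)$ is real, while the ratio of the two sines is not. So $E_\sigma$ never vanishes, and it has a continuous argument $\Phi_\sigma(\Lambda,\eta)$ on our domain, including $\Lambda=1/4$.

For $\Lambda<1/4$, an even mode exists exactly when $\Phi_+\in\frac\pi2+\pi\mathbb Z$. An odd mode exists exactly when $\Phi_-\in\pi\mathbb Z$.

### 4.4. The flat-top regime and numbering of the roots

Let $\eta$ be large and $1/\eta\le\Lambda\le1/4$. All estimates below are uniform in this range, and $\asymp$ denotes equality up to factors bounded above and below. We have $k\asymp q-\frac12\asymp\frac12-p\asymp\Lambda$ and $\kappa-1\asymp\Lambda^2$.

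Equations (14), (16) and (19) give $h(\frac12)=1+O(\varepsilon)$ and $h(0)=1+O(\varepsilon/\Lambda^2)$. Solving the quadratic equation after Eq. (21), we obtain

$$K-k=O(\varepsilon/\Lambda),\qquad\nu-\kappa=O(\varepsilon).$$

By Eq. (16), $R(-iK)$ and $R(\nu)$ equal $1+O(\varepsilon)$. Also $R(-\nu)=1+O(\varepsilon/\Lambda^2)$, since the only large term in the sum is $V(1-\nu)=O(\Lambda^{-2})$.

In $\chi(-\nu)$, the two gamma functions in the numerator each have modulus $\asymp\Lambda^{-1}$. The factors $1/\Gamma(1-\nu\pm ik)$ and $1/\Gamma(1-\nu-\kappa)$ are each $\asymp\Lambda^2$. Hence $|\chi(-\nu)|\asymp\Lambda^2e^{\eta\nu}$, while $|\chi(\nu)|\asymp e^{-\eta\nu}$. The ratio in Eq. (25) is therefore $O(\varepsilon/\Lambda^2)$.

The logarithmic derivatives of the remaining gamma functions and of the sine are $O(1/\Lambda)$. We may thus replace $K,\nu,R$ by $k,\kappa,1$ and drop that ratio, at a total cost $O(\eta^2\varepsilon)$ in the phase. Using $1/\Gamma(1-\kappa-ik)=\Gamma(\kappa+ik)\sin\pi(\kappa+ik)/\pi$, we arrive at

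$$\Phi_\sigma(\Lambda,\eta)=k\eta+\delta(k)+O(\eta^2e^{-2\eta}),\tag{26}$$

$$\delta(k)=\arg\frac{-\Gamma(1+2ik)\,\Gamma(\kappa+ik)\,\Gamma(1+\kappa+ik)}{\Gamma(p-\frac12+ik)\,\Gamma(q-\frac12+ik)\,\Gamma(p+\frac32+ik)\,\Gamma(q+\frac32+ik)} .\tag{27}$$

The function $\delta$ is taken continuous, with $\delta(0+)=0$. Equation (26) then fixes the branch of $\Phi_\sigma$.

Along the curve $\Lambda=\Lambda_n(\eta)$, with $\sigma=(-1)^{n-1}$, the phase $\Phi_\sigma$ is continuous and takes values in $\frac\pi2\mathbb Z$. It is therefore constant. By Eqs. (10) and (26), the constant is $n\pi/2$.

Conversely, any root of $\Phi_\sigma=n\pi/2$ with $\Lambda<1/4$ is a mode of parity $\sigma$, by Section 4.3. It equals some $\Lambda_m$, and the value of the phase forces $m=n$. This proves the main result.

**Result 2.** *Let $\cosh\eta\ge5$, $n\ge1$ and $\sigma=(-1)^{n-1}$. Let $\Phi_\sigma=\arg E_\sigma$ be given by Eqs. (15), (19), (21), (24) and (25), on the branch (26). Then the equation*

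$$\boxed{\;\Phi_\sigma(\Lambda,\eta)=\frac{n\pi}2\;}\tag{28}$$

*has exactly one root in $0<\Lambda<1/4$ if $\eta>\eta_n$, and none otherwise. The root gives the frequency $\Omega_n=4|\mu|\Lambda$ of the $n$-th internal mode. The threshold $\eta_n$ satisfies Eq. (28) with $\Lambda=1/4$.*

For bounded $\eta$, the roots stay away from $\Lambda=0$, so $\Phi_\sigma$ is bounded on them. Each soliton thus has finitely many modes, and $\eta_n\to\infty$.

By Eq. (10), $\Lambda_1>1/\eta$ for large $\eta$. All modes of a broad soliton therefore obey, uniformly in $n$,

$$k_n\eta+\delta(k_n)=\frac{n\pi}2+O(\eta^2e^{-2\eta}),\qquad\Omega_n=4|\mu|\,k_n\sqrt{1+k_n^2}.\tag{29}$$

At the edge of the continuum, $k$ takes the value $k_*=\frac12(\sqrt5-2)^{1/2}$, and

$$\eta_n=\frac{n\pi/2-\delta(k_*)}{k_*}+O(\eta_n^2e^{-2\eta_n}).\tag{30}$$

The number of internal modes is thus $(\sqrt5-2)^{1/2}\eta/\pi+O(1)$.

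### 4.5. Comparison with the variational approximation

For small $k$, Eq. (8) gives

$$(p-\tfrac12+ik)(q-\tfrac12+ik)=-2k^2\left[1+2k^2+ik(1+6k^2)+O(k^4)\right].$$

We insert this and the Taylor series of $\ln\Gamma(1+z)$ into Eq. (27). The linear terms cancel, leaving

$$\delta(k)=Ck^3+O(k^5),\qquad C=\frac{5\pi^2}6+6\zeta(3)-\frac12\approx14.94 .$$

For fixed $n$ and $\theta=n\pi/(2\eta)$, Eq. (29) then yields

$$\Omega_n=\frac{\alpha^2}{2\eta^2}\left[\theta+\left(\frac12-\frac C\eta\right)\theta^3+O(\eta^{-5})\right].\tag{31}$$

In the VA of Ref. [2], the reduced super-Gaussian index tends to zero as $\beta^{-1/2}$. The variational width is then asymptotic to $\eta^2/\alpha$, and the variational frequency to $\sqrt3\alpha^2/(2\eta^3)$. Equation (31) gives instead $\Omega_1\sim\pi\alpha^2/(4\eta^3)$. The VA therefore overestimates the breathing frequency of broad solitons by the factor $2\sqrt3/\pi\approx1.10$.

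The following numbers are hand evaluations of the leading terms of Eqs. (30) and (31). They are not certified bounds. With $\delta(k_*)\approx0.519$, the first thresholds are $\eta\approx4.3,\ 10.8,\ 17.3$. The first corresponds to $\beta\approx28$ and lies within the rigorous interval of Result 1.

For $\alpha=100$ and $\beta=400$ we have $\eta\approx16.3$. The formulas give two internal modes, with $\Omega_1\approx1.80$. Reference [2] quotes $1.89$ from the VA and $1.76$ from a simulation with modulated $\alpha$. We have not examined the 2% difference from that simulation.

## 5. Conclusions

We have determined all internal modes of the free cubic–quintic soliton, for every number of atoms. The variational breathing frequency is replaced by the exact equation (28), which also gives every higher mode.

Internal modes are absent for $\cosh\eta\le5$ and present for all $\eta\ge9/2$. The description of the model as having no internal mode thus holds on only part of the soliton family. New modes appear one at a time, at asymptotically equal increments of the number of atoms.

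The results concern linear oscillations in free space. Trapped solitons and the nonlinear damping of the modes are not treated. Since only Eq. (1) was used, the results apply equally to optical solitons in cubic–quintic media.

## References

1. Kh. I. Pushkarov, D. I. Pushkarov and I. V. Tomov, *Opt. Quantum Electron.* **11**, 471 (1979).
2. B. B. Baizakov, A. Bouketir, A. Messikh, A. Benseghir and B. A. Umarov, *Int. J. Mod. Phys. B* **25**, 2427 (2011); arXiv:0909.2397.
3. D. E. Pelinovsky, Yu. S. Kivshar and V. V. Afanasjev, *Physica D* **116**, 121 (1998).
4. Y. Martel, *Probab. Math. Phys.* **3**, 839 (2022); arXiv:2110.01492.
5. G. Rialland, arXiv:2310.01019.
6. M. Tylutki, G. E. Astrakharchik, B. A. Malomed and D. S. Petrov, *Phys. Rev. A* **101**, 051601(R) (2020).
7. M. O. D. Alotaibi, L. Al Sakkaf and U. Al Khawaja, arXiv:2611.10964.
8. S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, *SIAM J. Math. Anal.* **39**, 1070 (2007).
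9. J. Krieger and W. Schlag, *J. Amer. Math. Soc.* **19**, 815 (2006).
10. M. C. Gutzwiller, *Ann. Phys.* **124**, 347 (1980); V. Pasquier and M. Gaudin, *J. Phys. A* **25**, 5243 (1992).
11. S. Mano, H. Suzuki and E. Takasugi, *Prog. Theor. Phys.* **95**, 1079 (1996).
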